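\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\FF}{FF}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\kk}[1]{$\mathbf{#1 + #1}$}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\DEF}{\sl}

\begin{document}

\title[A Sharp Bound for First-Fit]{An Asymptotically Sharp Bound for First-Fit on Posets Without Two Long Incomparable Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dujmovi\'c, Joret, and Wood ({\it SIAM J. Discrete Math.}, 26(3):1068--1075, 2012) showed that, on posets of width $w$ with no two incomparable chains of size $k$, the worst-case number of chains used by First-Fit lies between $(k-1)(w-1)$ and $8(2k-3)w$. We prove that this number is $(2+o(1))k(w-1)$ as $k\to\infty$, for every fixed $w\geq 2$ and more generally whenever $w=k^{o(1)}$. Some restriction on the width is necessary: when $w/k\to\infty$, First-Fit can be made to use $(3-o(1))(k-1)w$ chains. For arbitrary $k$ and $w$ we prove an upper bound of $8(k+\lceil\log_2 k\rceil)w$.
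\end{abstract}

\maketitle

\section{Introduction}

By Dilworth's theorem~\cite{D50}, a poset of width $w$ can be partitioned into $w$ chains. The task is harder {\DEF on-line}, when the elements arrive one by one and each has to be placed irrevocably on arrival. The simplest on-line rule is First-Fit, which keeps an ordered list of chains and adds each new element to the earliest chain that can accept it, opening a new chain if there is none.

Kierstead~\cite{K86} found posets of width $2$ on which First-Fit uses arbitrarily many chains. On interval orders, however, the number of chains is linear in $w$. The column construction of Pemmaraju, Raman and Varadarajan~\cite{PRV} gives a bound of $8w$, which Faghfoor Maghrebi~\cite{FM} recently lowered to $(3+2\sqrt2)w$. Kierstead, Smith and Trotter~\cite{KST} proved that the coefficient cannot be less than $5$.

Write \kk{k} for the poset formed by two chains of size $k$ with no comparabilities between them, so that interval orders are the posets without \kk{2}. For $k,w\geq2$, let $\FF(k,w)$ be the largest number of chains that First-Fit can use on a poset of width at most $w$ without \kk{k}. Bosek, Krawczyk and Szczypka~\cite{BKS} proved that $\FF(k,w)\leq 3kw^2$, and Joret and Milans~\cite{JM} that $\FF(k,w)\leq 8(k-1)^2w$. The order of magnitude was determined by Dujmovi\'c, Joret and Wood~\cite{DJW}:
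\begin{equation}\label{eq:DJW}
(k-1)(w-1)\leq \FF(k,w)\leq 8(2k-3)w.
\end{equation}
Their upper bound is a reduction to interval orders of width $(2k-3)w$. Together with~\cite{FM} it yields $(3+2\sqrt2)(2k-3)w$, roughly $11.66kw$, which to our knowledge is the best bound so far. In view of~\cite{KST}, no improvement of the coefficient for interval orders can bring this below $5(2k-3)w$.

Our main result identifies the leading constant when $k$ is large compared with $w$: For every $\eps>0$ there is a $\kappa$ such that
\[
2(k-1)(w-1)<\FF(k,w)\leq(2+\eps)(k-1)(w-1)\qquad\text{whenever } k\geq w^{\kappa}
\]
(Theorems~\ref{thm:main} and~\ref{thm:lower}). The lower bound holds for all $k$ and $w$.

It is natural to ask whether $2$ is the right constant for all widths. It is not: we show that $\FF(k,w)\geq(3-\eps)(k-1)w$ once $w/k$ is large enough (Theorem~\ref{thm:three}). With no restriction on the parameters we prove
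\[
\FF(k,w)\leq 8(k+\lceil\log_2k\rceil)w
\]
(Theorem~\ref{thm:uniform}). This is smaller than $(3+2\sqrt2)(2k-3)w$ for $k\geq14$, and smaller than $5(2k-3)w$ for $k\geq 28$. Thus for large $k$ and much larger $w$ the leading constant lies between $3$ and $8$. We have not determined it.

The upper bounds rest on a feature of First-Fit that is lost in the reduction to interval orders. If First-Fit distributes a long chain of the poset over many of its own chains, then most of the latter must continue nearby, with little room between consecutive elements. We first use this to group almost all elements into sequences called trains. We then run a column construction in which every element of a train contributes. Trains of two elements give the bound for all widths. For the main result we use long trains, and start the construction from columns found by counting incomparable pairs.

\section{Definitions}

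Posets are finite unless stated otherwise, and $k,w\geq2$ are integers. For an element $x$ of a poset $P$, let $N[x]$ consist of $x$ and all elements incomparable with $x$. If $P$ has width at most $w$, we fix a partition of $P$ into at most $w$ chains, called the {\DEF Dilworth chains}.

A {\DEF First-Fit chain partition} of $P$ is a partition into non-empty chains $C_1,\dots,C_q$ such that $N[x]$ meets $C_i$ whenever $x\in C_j$ and $i\leq j$. These are exactly the partitions that First-Fit can output. The {\DEF color} of $x\in C_j$ is $c(x):=j$. Deleting some color classes leaves a First-Fit chain partition of the remaining subposet. For $i\in\mathbb Z$, let $x^{(i)}$ be the element $i$ places above $x$ in its color class, if there is one. We often use the following fact and its dual:
\begin{equation}\label{eq:basic}
\text{if $x<y$ and $c(x)\leq c(y)$, then $x^{(1)}$ exists and $y\nless x^{(1)}$.}
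\end{equation}
Indeed, otherwise $N[y]$ would miss the color class of $x$.

A {\DEF cut} of $P$ is a partition $(D,S,U)$ of $P$ into three possibly empty sets, such that $D$ is a down-set, $U$ is an up-set, and every element of $D$ is below every element of $U$. We call $S$ its {\DEF separator}. A separator meets each chain in consecutive elements of that chain. For $x\leq y$, let $\langle x,y\rangle$ be the cut with $D=\{z:z<x\}$ and $U=\{z:z>y\}$. Its separator is $N[x]\cup N[y]\cup\{z:x<z<y\}$.

A {\DEF sweep} is a finite sequence of cuts $(D_i,S_i,U_i)$, repetitions allowed, with $D_1\subseteq D_2\subseteq\cdots$ and $U_1\supseteq U_2\supseteq\cdots$. A cut {\DEF covers} the elements of its separator, and a sweep covers the elements covered by its cuts.

Given a First-Fit chain partition, a {\DEF linkage} is a set of pairs of the form $(x,x^{(1)})$, called {\DEF links}. The links join the elements of $P$ into disjoint paths, possibly single elements, which we call {\DEF trains}. A link $(x,x^{(1)})$ {\DEF crosses} the cut $(D,S,U)$ if $x\in D$ and $x^{(1)}\in U$. For an integer $L\geq1$, an element is {\DEF $L$-short} if its train has fewer than $L$ elements. The {\DEF $L$-excess} of a cut is the number of links crossing it plus $L-1$ times the number of $L$-short elements in its separator.

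\section{Proofs}

\subsection{Cuts in posets without \kk{k}}

We need two consequences of excluding \kk{k}. The first reformulates the structure theorem of~\cite{DJW}.

\begin{lemma}\label{lem:order}
Every poset $P$ of width at most $w$ without \kk{k} has a linear extension $x_1,\dots,x_n$ such that, for each $p$, the set
\[
S_p:=\{x_t: t\geq p \text{ and } x_t\ngtr x_s\text{ for some }s\leq p\}
\]
has at most $(2k-3)w$ elements. These sets are the separators of a sweep covering $P$.
\end{lemma}
\begin{proof}
By~\cite[Theorem~3.1]{DJW}, $P$ extends an interval order of width at most $(2k-3)w$. That is, there are intervals $[l(x),r(x)]$, at most $(2k-3)w$ through any point, such that $r(x)<l(y)$ implies $x<y$. Let $r'(x):=\min\{r(y):y\geq x\}$. Then $r'(x)<l(y)$ also implies $x<y$, and $x<y$ implies $r'(x)\leq r'(y)$. Take a linear extension along which $r'$ is non-decreasing. If $x_t\ngtr x_s$ and $s\leq p\leq t$, then
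\[
l(x_t)\leq r'(x_s)\leq r'(x_p)\leq r'(x_t)\leq r(x_t).
\]
So the intervals of the elements of $S_p$ share a point, which gives the bound. For the sweep, let $D_p:=\{x_1,\dots,x_{p-1}\}$, let $U_p$ be the set of elements above all of $x_1,\dots,x_p$, and note that $x_p\in S_p$.
\end{proof}

The second is a count of a standard kind; see~\cite{COZ} for such bounds in wider classes of bipartite graphs.

\begin{lemma}\label{lem:edges}
An $n$-element poset of width at most $w$ without \kk{k} has at most $(k-1)(w-1)n$ unordered incomparable pairs.
\end{lemma}
\begin{proof}
Consider two Dilworth chains $a_1<\dots<a_s$ and $b_1<\dots<b_t$. Suppose that $k$ incomparable pairs $a_i,b_j$ have the same sum $i+j$. Then two of them, $a_i,b_j$ and $a_{i'},b_{j'}$, satisfy $i'-i=j-j'\geq k-1$. Any comparability between $\{a_i,\dots,a_{i'}\}$ and $\{b_{j'},\dots,b_j\}$ would imply $a_i<b_j$ or $b_{j'}<a_{i'}$. So these sets contain a \kk{k}, a contradiction. Hence the two chains span at most $(k-1)(s+t)$ incomparable pairs. Now sum over all pairs of Dilworth chains.
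\end{proof}

\subsection{Trains}

In this subsection $P$ is any poset of width at most $w$, with a First-Fit chain partition into $q$ chains. We classify color classes and elements by the Dilworth chains that they visit. Signatures of this kind, together with~\eqref{eq:basic}, were used by Milans and Wigal~\cite{MW}.

\begin{lemma}\label{lem:few}
For every integer $L\geq1$ we have $q\leq |P|/L+w^L$.
\end{lemma}
\begin{proof}
Suppose that $x_1<\dots<x_s$ and $y_1<\dots<y_s$ are color classes with $c(x_1)<c(y_1)$, and that $x_i$ and $y_i$ share a Dilworth chain for each $i$. The dual of~\eqref{eq:basic} gives $x_1<y_1$, and then~\eqref{eq:basic} gives $x_i<y_i$ for all $i$ by induction. But then $x_s^{(1)}$ exists, a contradiction. Thus at most $w+\dots+w^{L-1}<w^L$ classes have fewer than $L$ elements. There are at most $|P|/L$ other classes.
\end{proof}

\begin{lemma}\label{lem:two}
There is a linkage for which every cut $(D,S,U)$ has $2$-excess at most $|S|/k+w+2w\lceil\log_2k\rceil$.
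\end{lemma}
\begin{proof}
Let $\delta^+(x)$ be the distance along the Dilworth chain of $x$ to the nearest element above $x$ of color at least $c(x)$, or $\infty$ if there is none. Define $\delta^-(x)$ in the same way with elements below $x$. If $\delta^+(x)\leq\min\{\delta^-(x),k-1\}$, then $x$ creates the link $(x,x^{(1)})$. If $\delta^-(x)\leq\min\{\delta^+(x),k-1\}$, then $x$ creates the link $(x^{(-1)},x)$. These pairs exist by~\eqref{eq:basic} and its dual.

Of any two elements at distance less than $k$ in a Dilworth chain, at least one creates a link. Hence $S$ contains at most $|S|/k+w$ elements that are $2$-short.

Fix a Dilworth chain $A$, and let $X$ be the set of $x\in A$ that create a link $(x,x^{(1)})$ crossing the cut. For $x\in X$, let $p(x):=|\{y\in A\cap D:y\geq x\}|$. Every element of $D$ is below $x^{(1)}$, so by~\eqref{eq:basic} the elements of $D$ above $x$ have colors less than $c(x)$. Thus $1\leq p(x)\leq\delta^+(x)<k$. For the same reason, if $x'<x$ are both in $X$ then $c(x')>c(x)$, and therefore
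\[
p(x')-p(x)\geq\delta^-(x)\geq\delta^+(x)\geq p(x).
\]
It follows that $2^{|X|-1}<k$, that is, $|X|\leq\lceil\log_2k\rceil$. Links of the second kind are counted symmetrically.
\end{proof}

\begin{lemma}\label{lem:long}
For every integer $L\geq2$ and every $\eta>0$ there is a number $\kappa=\kappa(L,\eta)$ such that, for some linkage, every cut $(D,S,U)$ has $L$-excess at most $\eta|S|+w^{\kappa}$.
\end{lemma}
\begin{proof}
The {\DEF type} of $x$ records, for each $i$ with $|i|<L$, whether $x^{(i)}$ exists and which Dilworth chain contains it. There are at most $T:=(w+1)^{2L}$ types, and the elements of one type form a chain. If $x,y,z$ have the same type and $0\leq i\leq L-2$, then
\begin{equation}\label{eq:push}
x^{(i)}<y^{(i)}\leq z^{(i)}\text{ and }c(x)\leq c(y)\quad\text{imply}\quad x^{(i+1)}<z^{(i+1)}.
\end{equation}
Indeed, $x^{(i+1)}$ exists by~\eqref{eq:basic}, so $z^{(i+1)}$ exists and lies in the same Dilworth chain. If $z^{(i+1)}\leq x^{(i+1)}$ then $y^{(i)}<x^{(i+1)}$, contrary to~\eqref{eq:basic}.

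Split the chain of each type into {\DEF blocks} of $R:=\lceil L^3/\eta\rceil$ consecutive elements, the last block possibly being smaller. Call $x$ {\DEF rising} if its block contains elements $x=x_1<\dots<x_L$ with $c(x_1)\leq\dots\leq c(x_L)$. In that case~\eqref{eq:push} with $y=z$ shows, by induction, that $x_1^{(i)}<\dots<x_L^{(i)}$ for $0\leq i\leq L-1$. In particular these elements exist. We let $x$ create the links $(x^{(i)},x^{(i+1)})$ for $0\leq i\leq L-2$. Define {\DEF falling} elements and their links in the same way in the dual poset.

Rising and falling elements are not $L$-short. By the Erd\H{o}s--Szekeres theorem on monotone subsequences, each block has at most $(L-1)^2$ other elements. Since $S$ meets at most $|S|/R+2T$ blocks, the $L$-short elements contribute at most $\eta|S|+2L^3T$ to the excess.

It remains to count crossing links. Let $x$ be rising, with $x_1,\dots,x_L$ as above, and let $z$ lie in a later block of the same type. Then $x_L<z$. Applying~\eqref{eq:push} to $x_{L-i-1},x_{L-i},z$ for successive $i$, we obtain
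\[
x^{(i)}<x_{L-i}^{(i)}<z^{(i)}\qquad(0\leq i\leq L-2).
\]
Hence $z^{(i)}\nless x^{(i+1)}$ by~\eqref{eq:basic}, and the pairs $(x^{(i)},x^{(i+1)})$ and $(z^{(i)},z^{(i+1)})$ cannot cross the same cut. So for each type and each $i$, the rising elements whose $i$-th link crosses the cut lie in one block. The same holds for falling elements. Thus at most $2LRT$ links cross the cut. As $w\geq2$, we have $(2L^3+2LR)T\leq w^\kappa$ for a suitable $\kappa$.
\end{proof}

\subsection{A column construction for trains}

We now adapt the column construction of~\cite{PRV}, with cuts as columns. The geometric weights below are a form of the potential used by Faghfoor Maghrebi~\cite{FM}, whose ratio $3+2\sqrt2$ is the value of $1/\beta$ for $L=1$ and $\lambda=\sqrt2-1$. What we add is the gain from trains and the freedom to prescribe initial values.

Fix $0<\lambda<1$. A real sequence $f_1,\dots,f_n$ is {\DEF $\lambda$-nonnegative} if
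\[
u_i:=\sum_{j=1}^n\lambda^{|i-j|}f_j\geq0\qquad\text{for all } i\in\{1,\dots,n\}.
\]

\begin{lemma}\label{lem:delete}
If $f_1,\dots,f_n$ is $\lambda$-nonnegative and $u_i=0$, then the sequence obtained by deleting $f_i$ is $\lambda$-nonnegative.
\end{lemma}
\begin{proof}
Let $A:=\sum_{j<i}\lambda^{i-1-j}f_j$ and $B:=\sum_{j>i}\lambda^{j-i-1}f_j$, so that $f_i=-\lambda(A+B)$. If $i=n$ then $B=0$, and otherwise $u_{i+1}=\lambda^2A+\lambda f_i+B=(1-\lambda^2)B$. Thus $B\geq0$, and likewise $A\geq0$. The deletion changes the sum at a position $p<i$ by $\lambda^{i-p}(B-f_i-\lambda B)=\lambda^{i-p}(B+\lambda A)\geq0$. Positions $p>i$ are symmetric.
\end{proof}

Now fix a First-Fit chain partition $C_1,\dots,C_q$ of a poset $P$, a linkage, and an integer $L\geq1$. The {\DEF load} of color $c$ on a cut $\gamma=(D,S,U)$ is
\[
\ell_c(\gamma):=\begin{cases}
L&\text{if $S\cap C_c$ contains an $L$-short element,}\\
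1&\text{if a link of $C_c$ crosses $\gamma$ (so that $S\cap C_c=\varnothing$),}\\
\min\{L,|S\cap C_c|\}&\text{otherwise.}
\end{cases}
\]
For every $t\leq q$, the definitions give
\begin{equation}\label{eq:load}
\sum_{c=1}^t\ell_c(\gamma)\leq|S\cap(C_1\cup\dots\cup C_t)|+(\text{$L$-excess of }\gamma).
\end{equation}

\begin{lemma}\label{lem:columns}
Let $\beta:=\lambda(1-\lambda^L)/(1+\lambda)$. Let $\gamma_1,\dots,\gamma_n$ be a sweep covering $P$, and let $f_1,\dots,f_n$ be $\lambda$-nonnegative. Then for each $t\in\{0,\dots,q\}$, the sweep has a subsequence that covers all elements of color at least $t$, and along which the values
\[
f_i+\sum_{c=1}^t\ell_c(\gamma_i)-\beta t
\]
form a $\lambda$-nonnegative sequence.
\end{lemma}
\begin{proof}
We use induction on $t$, the case $t=0$ being the hypothesis. Start from the subsequence for $t-1$, and call its values $g_i$. Consider all pairs formed by a number $\theta\in[0,1]$ and a further subsequence, such that this subsequence covers all elements of color at least $t$ and the values $g_i+\theta(\ell_t(\gamma_i)-\beta)$ along it are $\lambda$-nonnegative. There is such a pair with $\theta=0$. Since there are finitely many subsequences and the condition on $\theta$ is closed, we may choose a pair with $\theta$ maximum and, subject to this, with the fewest cuts. If $\theta=1$ we are done, so assume $\theta<1$. Renumber the chosen cuts consecutively, and write $\gamma_j=(D_j,S_j,U_j)$.

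Let $i$ be an index at which the weighted sum $u_i$ is zero. By Lemma~\ref{lem:delete} and minimality, some element $x$ of color at least $t$ is covered by $\gamma_i$ only. Pick $y\in N[x]\cap C_t$; it lies in some $S_j$. If $j<i$, then $y\notin U_{i-1}$ since $y\notin U_j$, and $y\notin D_{i-1}$ since $x\in U_{i-1}$. Hence $y\in S_{i-1}$. Similarly, if $j>i$ then $y\in S_{i+1}$.

Let $T$ be the train of $y$, and let $J$ be the set of indices $j$ with $T\nsubseteq D_j$ and $T\nsubseteq U_j$. Then $J$ is an interval, and we have just seen that it contains an index within distance $1$ of $i$. For $j\in J$, either $T$ meets $S_j$ or a link of $T$ crosses $\gamma_j$, so $\ell_t(\gamma_j)\geq1$. Every element of $T$ is covered, and either $y$ is $L$-short or $|T|\geq L$. Thus $\sum_{j\in J}\ell_t(\gamma_j)\geq L$. Consequently, for each $s\in\{1,\dots,L\}$, the cuts within distance $s$ of $i$ carry a total load of at least $s$ in color $t$. Therefore
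\[
\sum_j\lambda^{|i-j|}\ell_t(\gamma_j)\geq\lambda+\dots+\lambda^L=\beta\,\frac{1+\lambda}{1-\lambda}\geq\beta\sum_j\lambda^{|i-j|}.
\]
So no sum $u_i$ that equals zero decreases when $\theta$ increases. Hence $\theta$ can be increased slightly, a contradiction.
\end{proof}

\subsection{Proofs of upper bounds}

Trains of two elements give the bound that holds for all widths.

\begin{theorem}\label{thm:uniform}
For all $k,w\geq2$ we have $\FF(k,w)\leq8(k+\lceil\log_2k\rceil)w$.
\end{theorem}
\begin{proof}
Consider a First-Fit chain partition into $q$ chains of a poset of width at most $w$ without \kk{k}. Take the sweep of Lemma~\ref{lem:order} and the linkage of Lemma~\ref{lem:two}. Apply Lemma~\ref{lem:columns} with $L=2$, $\lambda=1/2$, $t=q$ and all $f_i=0$; here $\beta=1/4$. The resulting subsequence is non-empty, so one of its values is nonnegative. By~\eqref{eq:load} for the corresponding cut,
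\[
q/4\leq(2k-3)w+(2k-3)w/k+w+2w\lceil\log_2k\rceil\leq2(k+\lceil\log_2k\rceil)w.\qedhere
\]
\end{proof}

With long trains $\beta$ approaches $1/2$, and the same argument gives about $4kw$. To gain another factor of $2$, we replace the sweep of Lemma~\ref{lem:order} by one that depends on the First-Fit chain partition.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a $\kappa$ such that, for all $w\geq2$ and $k\geq w^\kappa$,
\[
\FF(k,w)\leq(2+\eps)(k-1)(w-1).
\]
\end{theorem}
\begin{proof}
Let $P$ have width at most $w$ and no \kk{k}, and fix a First-Fit chain partition of $P$ into $q$ chains. Let $m\geq10$ be an integer, large in terms of $\eps$, and put
\[
d:=(k-1)(w-1),\qquad b:=\lceil d/m\rceil,\qquad\Delta:=4mb,\qquad\alpha:=\frac12-\frac4m.
\]
Then $(2k-3)w\leq4d\leq\Delta$, and $q\leq32mb$ by~\eqref{eq:DJW}. A {\DEF constant} is a number depending only on $m$. We will assume, a constant number of times, that $b$ exceeds a constant multiple of a constant power of $w$. All these assumptions hold if $\kappa$ is large enough.

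For $i\geq0$, let $P_i$ be the set of elements of color greater than $ib$. Call $z\in P$ {\DEF $i$-good} if
\[
|N[z]\cap P_i|\leq G_i:=(m+3-\alpha i)b.
\]
A {\DEF segment} is a set of consecutive elements in the linear extension of Lemma~\ref{lem:order}. An element of a segment $W$ is {\DEF inner} in $W$ if it is above, in $P$, all elements that precede $W$. By Lemma~\ref{lem:order}, all but at most $\Delta$ elements of a segment are inner. An inner element of a subsegment of $W$ is inner in $W$.

\begin{claim}\label{claim:base}
There is a constant $K_0$ such that every segment with at least $K_0b$ elements has an inner element that is $i$-good for some $i\geq0$.
\end{claim}
\begin{proof}
Let $R:=64m$, $M_i:=20m^2R^i$ and $K_0:=M_{32m}$. Call a segment {\DEF $i$-sparse} if it has exactly $M_ib$ elements, at most $\Delta$ of them in $P_i$. The given segment has a $32m$-sparse subsegment, since $P_{32m}=\varnothing$. No segment is $0$-sparse. Let $W$ be an $i$-sparse subsegment with $i$ minimum; thus $1\leq i\leq32m$.

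Split $W$ into consecutive segments $W_1,\dots,W_R$ of size $M_{i-1}b$. None of them is $(i-1)$-sparse, so each $W_s$ has an inner element $y_s\in P_{i-1}$. Also choose a set $Z_s$ of exactly $M_{i-1}b-2\Delta$ inner elements of $W_s$ outside $P_i$, and let $Z:=Z_1\cup\dots\cup Z_R$. Note that $|Z_s|\geq3m\Delta$.

For $z\in Z$, let $X(z)$ be the set of colors at most $(i-1)b$ that do not occur in $N[z]$. We show that $|X(z)|\leq b$ on average. Let $z_s\in Z_s$ maximize $|X(z_s)|$. Suppose $s+2\leq s'$, so that $z_s<y_{s+1}<z_{s'}$, and let
\[
Y:=\{y:z_s<y<z_{s'}\}\subseteq W.
\]
An element with a color in $X(z_s)\cap X(z_{s'})$ lies in $Y$, or below $z_s$, or above $z_{s'}$. In the last two cases it is comparable with all of $Y$. Since $y_{s+1}\in Y\cap P_{i-1}$, each of these colors therefore occurs in $Y$. For the same reason, their classes restricted to $Y$ form a First-Fit chain partition of a subposet of $Y$. Lemma~\ref{lem:few} with $L=2R^2M_i$ gives
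\[
|X(z_s)\cap X(z_{s'})|\leq\frac{b}{2R^2}+w^L\leq\frac b{R^2}.
\]
By inclusion--exclusion, the sum of $|X(z_s)|$ over odd $s$ is at most $(i-1)b+b$, and so is the sum over even $s$. Hence the average of $|X(z)|$ over $Z$ is at most $2ib/R\leq b$.

Let $e^+(z)$ and $e^-(z)$ be the numbers of elements incomparable with $z$ inside and outside $P_i$, respectively. Since $e^-(z)\geq(i-1)b-|X(z)|-1$, the average of $e^-(z)$ over $Z$ is at least $(i-3)b$. Let $W':=W\cup S_p$, where $x_p$ is the last element of $W$ and $S_p$ is as in Lemma~\ref{lem:order}. The elements of $Z$ are inner in $W$, so $N[z]\subseteq W'$ for all $z\in Z$. Moreover,
\[
|W'|\leq|Z|+3R\Delta\leq(1+1/m)|Z|.
\]
As $Z\cap P_i=\varnothing$, the following sum counts each incomparable pair of $W'$ at most twice. So Lemma~\ref{lem:edges} yields
\[
\sum_{z\in Z}\bigl(e^-(z)+2e^+(z)\bigr)\leq2d|W'|\leq2(m+1)b|Z|.
\]
Thus some $z\in Z$ has $|N[z]\cap P_i|=e^+(z)\leq(m+1)b-(i-3)b/2\leq G_i$.
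\end{proof}

Let $j^*:=\lfloor(m+3)/\alpha\rfloor+1$.

\begin{claim}\label{claim:step}
For each $j\in\{0,\dots,j^*\}$ there is an integer constant $K_j$ such that every segment with at least $K_jb$ elements of $P_j$ has an inner element that is $i$-good for some $i\geq j$.
\end{claim}
\begin{proof}
The case $j=0$ is Claim~\ref{claim:base}. Assume the statement for $j$, and let $W$ be a segment in which no inner element is $i$-good with $i>j$. We must bound $|W\cap P_{j+1}|$ by a constant times $b$. We may assume that $P_{j+1}\neq\varnothing$. We may also assume that $W$ has a $j$-good inner element, since otherwise $|W\cap P_j|<K_jb$. In particular $G_j\geq0$.

Let $z_1$ be the first $j$-good inner element of $W$. For as long as possible, let $z_{s+1}$ be the first $j$-good element of $W$ that is above $z_s$ in $P$. This gives a chain $z_1<\dots<z_n$ of inner elements of $W$, none of which is $(j+1)$-good. Removing them splits $W$ into $n+1$ possibly empty segments. By construction, none of these has an inner element that is $i$-good with $i\geq j$. So each has fewer than $K_jb$ elements of $P_j$.

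Put $K:=K_j+2m+6$ and $h:=2mK$. Consider the sweep
\[
\gamma^-,\ \underbrace{\langle z_1,z_1\rangle}_{h\text{ copies}},\ \langle z_1,z_2\rangle,\ \underbrace{\langle z_2,z_2\rangle}_{h\text{ copies}},\ \dots,\ \langle z_{n-1},z_n\rangle,\ \underbrace{\langle z_n,z_n\rangle}_{h\text{ copies}},\ \gamma^+,
\]
where $\gamma^-$ has $D=\varnothing$ and $U=\{x:x>z_1\}$, while $\gamma^+$ has $D=\{x:x<z_n\}$ and $U=\varnothing$. Call the other cuts {\DEF middle} cuts. The sweep covers $P$. From now on we restrict all its cuts to $P_j$. Since $|N[z_s]\cap P_j|\leq(m+3)b$, the previous paragraph shows that each middle cut has a separator of size at most $Kb$, and that each of $\gamma^-,\gamma^+$ covers at most $Kb$ elements of $W$.

Choose a constant $\lambda<1$ with $\lambda^h\geq1/2$ and $\lambda/(1+\lambda)>1/2-1/m$. Then choose a constant $L\geq2$ such that $\beta\geq1/2-1/m$ in Lemma~\ref{lem:columns}. Lemma~\ref{lem:long}, applied to $P_j$ with $\eta=1/(2mK)$, gives a linkage for which every middle cut has $L$-excess at most $b/m$.

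Give $\gamma^-$ and $\gamma^+$ the value $0$, and give a middle cut with separator $S$ the value $G_j+b/m-|S|$. Each copy of $\langle z_s,z_s\rangle$ has value at least $b/m$, and each $\langle z_s,z_{s+1}\rangle$ has value at least $-Kb$. A cut of the latter kind in position $p$, together with the $h$ copies just before it, contributes at least
\[
\lambda^{|i-p|}\bigl(h\lambda^hb/m-Kb\bigr)\geq0
\]
to the weighted sum at any position $i$. Hence the values are $\lambda$-nonnegative.

Apply Lemma~\ref{lem:columns} to $P_j$, with its colors renumbered from $1$ and with $t=b$. We obtain a subsequence that covers $P_{j+1}$ and whose new values are $\lambda$-nonnegative. The new values of $\gamma^-$ and $\gamma^+$ are at most $Lb$. The separator $S$ of a middle cut contains $N[z_s]\cap P_j$ for some $s$, so $|S\cap P_{j+1}|>G_{j+1}$. By~\eqref{eq:load}, its new value is at most
\[
G_j+\frac{2b}m-|S\cap P_{j+1}|-\beta b<\Bigl(\alpha+\frac3m-\frac12\Bigr)b=-\frac bm.
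\]
Add up the weighted sums at all positions of the subsequence. The total is nonnegative, and each value appears in it with a coefficient between $1$ and $2/(1-\lambda)$. Therefore the subsequence has at most $4mL/(1-\lambda)$ middle cuts, and
\[
|W\cap P_{j+1}|\leq\Bigl(\frac{4mL}{1-\lambda}+2\Bigr)Kb.\qedhere
\]
\end{proof}

For $i\geq j^*$ we have $G_i<0$, so no element is $i$-good. Claim~\ref{claim:step}, applied to the segment $P$, gives $|P_{j^*}|<K_{j^*}b$. By Lemma~\ref{lem:few} with $L=K_{j^*}$, at most $b+w^L\leq2b$ colors occur in $P_{j^*}$. Assuming $d\geq m^2$, as we may, we conclude that
\[
q\leq(j^*+2)b\leq\Bigl(\frac{m+3}{\alpha}+3\Bigr)\frac{m+1}{m^2}\,d.
\]
The coefficient of $d$ tends to $2$ as $m\to\infty$.
\end{proof}

\subsection{Proofs of lower bounds}

The next construction shows that the constant $2$ in Theorem~\ref{thm:main} is optimal. For $k=2$ it gives the value $2w-1$ known for unit intervals~\cite{CS,EL}, and for $w=2$ it is a periodic relative of Kierstead's example~\cite{K86}.

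\begin{theorem}\label{thm:lower}
For all $k,w\geq2$ we have $\FF(k,w)\geq2(k-1)(w-1)+1$.
\end{theorem}
\begin{proof}
Let $h:=2k-2$ and $q:=h(w-1)+1$. Put $g(s,t):=1$ if $s\leq t$, and $g(s,t):=h$ if $s>t$. On the infinite set $\{1,\dots,w\}\times\mathbb Z$, define
\[
(s,i)<(t,j)\quad\Longleftrightarrow\quad j-i\geq g(s,t).
\]
Since $g$ is positive and satisfies the triangle inequality, this is a partial order. It is a union of $w$ chains.

Suppose there are two incomparable chains of size $k$, one from $(s,i)$ up to $(s',i')$ and the other from $(t,j)$ up to $(t',j')$. Then
\begin{align*}
i'-i&\geq k-2+g(s,s'),& j'-i&\leq g(s,t')-1,\\
j'-j&\geq k-2+g(t,t'),& i'-j&\leq g(t,s')-1.
\end{align*}
Hence $g(s,t')+g(t,s')\geq h+g(s,s')+g(t,t')$. The right side is at least $h+2$, which forces $s>t'$ and $t>s'$. But then $s>s'$ or $t>t'$, and the right side exceeds $2h$, a contradiction. So there is no \kk{k}.

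Give $(s,i)$ the color in $\{1,\dots,q\}$ congruent to $i+sh$ modulo $q$. The elements incomparable with $(s,i)$ are the $(t,j)$ with $t>s$ and $-h<j-i\leq0$, and those with $t<s$ and $0\leq j-i<h$. Over these elements, $(j+th)-(i+sh)$ takes each non-zero integer value from $-(s-1)h$ to $(w-s)h$ exactly once. So each element is incomparable with one element of every other color, and with none of its own color.

Finally, keep an element $(s,i)$ of color $c$ if and only if $|i|\leq q+(q-c)h$. Every color survives. Incomparable elements have second coordinates differing by less than $h$. So if an element is kept, then so is each element of smaller color incomparable with it. The color classes thus form a First-Fit chain partition of the resulting finite poset.
\end{proof}

To beat the constant $2$ for large widths, we first construct a family of intervals. A {\DEF marked wall with $q$ colors} is a finite family of closed intervals, repetitions allowed, with the following data and properties. Each interval has a color in $\{1,\dots,q\}$, and an interior point, its {\DEF mark}, which divides it into two closed {\DEF halves}. All colors occur, and intervals of the same color are disjoint. Each half of an interval $I$ meets an interval of every smaller color in a point other than the mark of $I$. The {\DEF depth} of the wall is the largest number of intervals with a common point.

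As in~\cite{CS,KST}, we place a fixed configuration of intervals on top of recursively constructed walls.

\begin{lemma}\label{lem:wall}
For every $r\in(1,3)$ there is a $K$ such that, for all $q\geq1$, some marked wall with $q$ colors has depth at most $q/r+K$.
\end{lemma}
\begin{proof}
Let $F_M(z):=1+z+\dots+z^M-(r-1)z-rz^2-z^3$. For $z\geq1$ and $M\geq9$ we have $F_M(z)>0$. For $0\leq z<1$, the values $F_M(z)$ are non-decreasing in $M$ and tend to
\[
\frac{(1-z-z^2)^2}{1-z}+(3-r)(z+z^2)>0.
\]
By compactness of $[0,1]$, some $F_M$ is positive on $[0,\infty)$. P\'olya's theorem~\cite{P} states that a real polynomial positive on $[0,\infty)$ has nonnegative coefficients after multiplication by $(1+z)^N$, for $N$ large enough. Fix such an $N$ for $F_M$. Let $t_n:=\binom Nn$, which is zero unless $0\leq n\leq N$, and put
\[
T_n:=\sum_{j\leq n}t_j,\qquad s_n:=\max\{0,t_{n-1}-t_{n-3}\},\qquad K:=\sum_n(t_n+s_n).
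\]
The coefficient of $z^n$ in $(1+z)^NF_M(z)$ shows that $T_n\geq(r-1)t_{n-1}+rt_{n-2}+t_{n-3}$. Hence
\begin{equation}\label{eq:cap}
T_n+s_n\geq r(t_{n-1}+t_{n-2}).
\end{equation}

We use induction on $q$. If $q\leq K$, take $q$ copies of one interval. If $q>K$, say that color $c$ has {\DEF rank} $q+1-c$, and take the following intervals.
\begin{itemize}
\item For $0\leq n\leq N$, take $t_n$ copies of $B_n:=[10n-1,10n+21]$, marked at $10n+10$, with ranks $T_{n-1}+1,\dots,T_n$.
\item For $1\leq n\leq N+2$, take $s_n$ copies of $A_n:=[10n-15,10n-9]$, marked at $10n-13$, with ranks $T_n+1,\dots,T_n+s_n$.
\item For $1\leq n\leq N+2$, let $\mathcal W_n$ be the marked wall with $q-T_n-s_n$ colors given by induction. Place a scaled copy of it inside $(10n-8,10n-7)$. If $s_n>0$, place further copies inside $(10n-15,10n-14)$ and $(10n-13,10n-12)$.
\end{itemize}

The intervals $A_n$ are disjoint for distinct $n$, and the copies of the smaller walls are disjoint from each other. The copies of $A_n$ have rank greater than $T_n$, and meet $B_j$ only if $j<n$. A copy of $\mathcal W_n$ has ranks greater than $T_n+s_n$, and can meet only $A_n$ and intervals $B_j$ with $j<n$. So intervals of the same color are disjoint.

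Each half of a copy of $A_n$ contains a copy of $\mathcal W_n$, and lies in the other copies of $A_n$. Each half of $B_j$ contains the open interval $(10n-10,10n)$ for $n=j+1$ or $n=j+2$. This open interval meets all copies of $B_{n-2}$, $B_{n-1}$, $B_n$ and $A_n$, and contains a copy of $\mathcal W_n$. It therefore meets intervals of all ranks greater than $T_{n-3}$. Thus we have a marked wall.

A point in a copy of $\mathcal W_n$ lies in exactly $t_{n-1}+t_{n-2}$ intervals outside that copy. For the first copy these are the copies of $B_{n-1}$ and $B_{n-2}$. For the other two they are the copies of $A_n$, $B_{n-2}$ and $B_{n-3}$, and in that case $s_n+t_{n-3}=t_{n-1}$. By~\eqref{eq:cap} and induction, such a point lies in at most $q/r+K$ intervals in total. Any other point lies in at most $K$ intervals.
\end{proof}

We now replace each interval by a poset that carries $(k-1)^2$ colors on two layers of $k-1$ chains. This two-layer poset is a variant of one used by Milans and Wigal~\cite{MW} for butterfly-free posets.

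\begin{theorem}\label{thm:three}
For every $\eps>0$ there is a $\kappa$ such that, for all $k\geq2$ and $w\geq\kappa k$,
\[
\FF(k,w)\geq(3-\eps)(k-1)w.
\]
\end{theorem}
\begin{proof}
Assume $\eps<1$. Let $m:=k-1$ and $r:=3-\eps/2$, and let $K$ be given by Lemma~\ref{lem:wall}. For large $\kappa$, the number $q:=\lfloor r(w/m-K-1)\rfloor$ is positive and satisfies $qm^2\geq(3-\eps)mw$. Take a marked wall with $q$ colors and depth at most $w/m-1$. Small movements of the marks preserve its properties, so we may assume that the marks are distinct.

For each interval $I$ of the wall and all $i,j\in\{1,\dots,m\}$, introduce an element $a^I_{ij}$ assigned to the left half of $I$ and an element $b^I_{ij}$ assigned to the right half. Write $H(x)$ for the half to which $x$ is assigned. Let $x<y$ if $H(x)$ lies strictly to the left of $H(y)$. In addition, for each $I$, impose the {\DEF local} relations
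\[
a^I_{ij}<a^I_{ij'}\ \ (j<j'),\qquad b^I_{ij}<b^I_{i'j}\ \ (i'<i),\qquad a^I_{ij}<b^I_{i'j'}\ \ (i'\leq i,\ j\leq j').
\]
The local relations are transitive. If $x<y$ is local, then neither endpoint of $H(y)$ is to the left of the corresponding endpoint of $H(x)$. So composing a non-local relation with any relation gives a non-local one, and we have defined a poset $P$.

The halves of the elements of an antichain have a common point. This point lies in at most $w/m$ halves, because the marks are distinct. The elements assigned to one half form $m$ chains, so $P$ has width at most $w$.

Suppose that $X$ and $Y$ are incomparable chains of size $k=m+1$. The elements assigned to one half contain no such chain. So the right endpoint $u_X$ of $H(\min X)$ is at most the left endpoint $v_X$ of $H(\max X)$, and similarly $u_Y\leq v_Y$. Incomparability gives $v_Y\leq u_X$ and $v_X\leq u_Y$, so all four points coincide. Hence all relations within $X$ and within $Y$ are local, the common point is a mark, and both chains belong to the same interval $I$. Omitting $I$ from the notation, say that $X$ runs from $a_{ij}$ to $b_{i'j'}$, and $Y$ from $a_{st}$ to $b_{s't'}$. Then
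\[
|X|\leq(i-i'+1)+(j'-j+1),\qquad|Y|\leq(s-s'+1)+(t'-t+1).
\]
Since $a_{ij}\nless b_{s't'}$, we have $s'>i$ or $j>t'$. Since $a_{st}\nless b_{i'j'}$, we have $i'>s$ or $t>j'$. The inequalities $s'>i$ and $i'>s$ are incompatible, as are $j>t'$ and $t>j'$. Thus $[i',i]$ is disjoint from $[s',s]$, and $[j,j']$ is disjoint from $[t,t']$. This gives $|X|+|Y|\leq2m$, a contradiction. So $P$ has no \kk{k}.

For each triple $(c,i,j)$, the elements $a^I_{ij}$ and $b^I_{ij}$ with $I$ of color $c$ form a chain. Order these $qm^2$ chains lexicographically. We check that this is a First-Fit chain partition. Let $x\in\{a^I_{i'j'},b^I_{i'j'}\}$, where $I$ has color $c'$, and let $(c,i,j)$ precede $(c',i',j')$. If $c<c'$, then $H(x)$ meets a half of an interval of color $c$, and $x$ is incomparable with all elements assigned to that half. Suppose $c=c'$. Then $a^I_{i'j'}$ is incomparable with $a^I_{ij}$ if $i\neq i'$, and with $b^I_{ij}$ if $i=i'$, because then $j<j'$. Likewise $b^I_{i'j'}$ is incomparable with $b^I_{ij}$ if $j\neq j'$, and with $a^I_{ij}$ if $j=j'$, because then $i<i'$. Therefore $\FF(k,w)\geq qm^2\geq(3-\eps)(k-1)w$.
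\end{proof}

\end{document}
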